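\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sle}{\mathfrak{e}}
\newcommand{\slf}{\mathfrak{f}}
\newcommand{\slh}{\mathfrak{h}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{dfn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{con}[subsection]{Conventions}
\makeatletter
\let\c@equation=\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\begin{document}

\title[The tautological ring of the universal Jacobian]
{The size of the tautological ring of the universal Jacobian}
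\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin conjectured that the action of $\fsl_2$ accounts for all tautological relations on the universal Jacobian of genus $g$.
We prove that his presentation gives the asymptotically correct dimension in every Beauville level up to $(1-\epsilon)g$, and that every tautological class of level above $2g-2$ is divisible by $\psi$.
We determine the growth of Yin's algebra and of the Gorenstein quotient.
On the fourth power of the universal Jacobian we show that the corresponding presentation fails in cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Two descriptions have been proposed for the relations in the tautological ring of $\CM_g$.
Faber \cite{F} predicted that the ring is Gorenstein, and Pandharipande and Pixton \cite{PP} predicted that the Faber--Zagier relations are complete.
Pixton \cite{Pi} recently disproved the first prediction in genus $25$.
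The second is open, although its extension to pointed stable curves is false \cite{O,CK}.
Yin \cite{Y} found the same alternative on the universal Jacobian $\J_g$.
There the explicit relations are produced by the Polishchuk differential operator, and he conjectured that there are no others.
Drummond-Cole and Tavakol \cite{DT} showed that they include the top Faber--Zagier relation.

The tautological ring of $\J_g$ is graded by the Beauville level, and the Gorenstein pairing takes its values in level $2g-2$.
In large genus the ring is understood in the range of homological stability \cite{ER}, which by \cite{MP} includes all levels up to about $g/4$.
In this note we study the higher levels.
We will show that monomials with few factors are independent almost up to level $g$.
It follows that Yin's presentation has the correct size there.
Above level $g$ the two descriptions separate: Yin's algebra keeps growing until level $2g$, which is also where its generators over $\QQ[\psi]$ stop.
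On the $r$-th power of $\J_g$ with $r\geq4$, the same growth carries the algebra beyond the cohomological dimension of the base, and this forces new relations in cohomology.
These results fall short of Yin's conjecture itself, which we neither prove nor disprove.

\begin{con}
We work over $\mathbb{C}$ and assume $g\geq2$.
All Chow groups and cohomology groups have rational coefficients.
We write $[y^n]F$ for the coefficient of $y^n$ in a series $F$.
\end{con}

\section{Tautological classes on the universal Jacobian}

Our reference for this section is \cite{Y}.
Let $\pi\colon\CC\to S=\CM_{g,1}$ be the universal curve.
Denote by $\sigma$ the class of its section, by $K$ the relative canonical class, and by $\psi$ the restriction of $K$ to the section.
Let $\iota\colon\CC\to\J_g$ be the Abel--Jacobi map over $S$.
Let $\theta$ be the symmetric theta class trivialized along the zero section, $\mathcal P$ the Poincar\'e bundle and $\CF$ the Fourier transform.
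Then
\begin{equation}\label{eq:pullbacks}
\eta:=\iota^*\theta=\tfrac12K+\sigma+\tfrac12\psi,
\qquad
(\iota\times\iota)^*c_1(\mathcal P)=\Delta-\sigma_1-\sigma_2-\psi .
\end{equation}
Put $x=(\iota\times\mathrm{id})^*c_1(\mathcal P)$ on $\CC\times_S\J_g$, and write $\langle\,\cdot\,\rangle$ for the push-forward to $\J_g$.

\begin{dfn}
A class of codimension $d$ on $\J_g$ has \emph{weight} $i$ and \emph{level} $j=2d-i$ if $[n]^*$ multiplies it by $n^i$ for all $n$.
The tautological ring $R=R^*(\J_g)$ is the subalgebra of $\CH^*(\J_g)$ generated by $\psi$ and the classes
\[
p_{i,j}=\frac1{i!}\big\langle x^i\eta^{(j-i+2)/2}\big\rangle,
\qquad j\geq0,\quad 0\leq i\leq j+2,\quad i\equiv j \bmod 2 .
\]
\end{dfn}

The class $p_{i,j}$ has weight $i$ and level $j$, and $\psi$ has weight $0$ and level $2$.
We have $p_{2,0}=-\theta$ and $p_{0,0}=g$.
Classes with a negative index are zero.

\begin{thm}[Polishchuk, Yin; see {\cite[Section 3]{Y}}]\label{thm:yin}
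The ring $R$ is stable under $\CF$ and under the Pontryagin product.
It carries an action of $\fsl_2$ in which $\sle$ is multiplication by $-\theta$, the operator $\slh$ is $i-g$ in weight $i$, and $\slf$ is the Pontryagin product with $-\theta^{g-1}/(g-1)!$.
On polynomials in the generators $\slf$ acts as
\[
\DD=\frac12\sum_{i,j,k,l}\Big(\psi p_{i-1,j-1}p_{k-1,l-1}-\tbinom{i+k-2}{i-1}p_{i+k-2,j+l}\Big)\partial_{p_{i,j}}\partial_{p_{k,l}}
+\sum_{i,j}p_{i-2,j}\partial_{p_{i,j}} .
\]
\end{thm}

Integration against $\lambda_g\lambda_{g-1}$ on $\M_{g,1}$ defines a linear form on $\CH^{g-1}(S)$, which we extend by zero to the other degrees.
We write $\Phi$ for its composition with the push-forward from any space proper over $S$.
We will use Faber's intersection number formula.
Put $\mu(a)=1/(2a+1)!!$ for $a\geq-1$, so that $\mu(-1)=\mu(0)=1$.

\begin{thm}[\cite{F,GP,G}]\label{thm:faber}
There is a constant $C_g\neq0$ such that
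\[
\int_{\M_{g,n+1}}\lambda_g\lambda_{g-1}\prod_{\nu=0}^n\psi_\nu^{a_\nu+1}
=C_g\,(2g-2+n)!\prod_{\nu=0}^n\mu(a_\nu)
\]
whenever $n\geq0$, $a_\nu\geq0$ and $\sum a_\nu=g-2$.
\end{thm}

\section{Relations from the Polishchuk operator}

Let $\Lambda$ be the polynomial ring on symbols $\psi$ and $p_{i,j}$ with $(i,j)\neq(0,0)$, bigraded by weight and level.
The formula for $\DD$ gives $[p_{2,0},\DD]=i-g$ in weight $i$, so $\fsl_2$ acts on $\Lambda$.

\begin{dfn}
Let $I\subset\Lambda$ be the span of all $\DD^n\alpha$, where $n\geq0$ and $\alpha$ has weight greater than $2g$.
\emph{Yin's algebra} is $Y=\Lambda/I$.
The \emph{Gorenstein quotient} $G$ is the quotient of $R$ by the kernel of the pairing $\Phi(\alpha\beta)$.
\end{dfn}

The space $I$ is an ideal (see Lemma~\ref{lem:ideal}).
It maps to zero in $R$ because weights on $\J_g$ are at most $2g$.
The operators $\sle$ and $\slf$ are self-adjoint for the pairing.
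We therefore have surjections of bigraded algebras and of $\fsl_2$-modules
\[
\Lambda\longrightarrow Y\longrightarrow R\longrightarrow G .
\]
Yin's conjecture \cite[Conjecture 3.19]{Y} asserts that $Y\to R$ is an isomorphism.
We write $X_j$ for the level $j$ part of any of these algebras, and $X_{(i,j)}$ for its part of weight $i$.

The \emph{length} of a monomial is the number of its factors $p_{i,j}$.
Thus factors $\theta$ are counted and factors $\psi$ are not.

\begin{thm}\label{thm:exact}
The following statements hold in every genus.
\begin{enumerate}
\item The monomials whose level $j$ and length $\ell$ satisfy $j+2\ell\leq g-2$ are linearly independent in $G$, and hence in $R$.
\item As modules over $\QQ[\psi,\theta]$, the algebras $Y$ and $R$ are generated by the products $p_{i_1,j_1}\cdots p_{i_\ell,j_\ell}$ with all $j_t\geq1$ and
\[
\sum_{t=1}^{\ell}\big(\lceil j_t/2\rceil+1\big)\leq g .
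\]
In particular, $R_j=\psi R_{j-2}$ for $j>2g-2$.
\end{enumerate}
\end{thm}

Let $N(j)$ be the number of monomials of level $j$ without a factor $\theta$, so that
\[
\sum_{j\geq0}N(j)q^j=\frac1{1-q^2}\prod_{k\geq1}\frac1{(1-q^k)^{\lfloor k/2\rfloor+2}} .
\]

\begin{thm}\label{thm:main}
Fix $\epsilon>0$ and let $g\to\infty$.
\begin{enumerate}
\item Uniformly for $j\leq(1-\epsilon)g$,
\[
\dim Y_j\sim\dim R_j\sim\dim G_j\sim(g-j/2)\,N(j).
\]
\item Uniformly for $j\leq(2-\epsilon)g$, we have $\dim Y_j\sim(g-j/2)\,N(j)$.
\item With $c_1=\frac32\zeta(3)^{1/3}$,
\[
\log\dim G\sim c_1g^{2/3},\qquad \log\max_j\dim Y_j\sim c_1(2g)^{2/3},
\]
and $\log\dim R$ lies asymptotically between these two quantities.
\end{enumerate}
\end{thm}

\begin{rem}
Part (1) of Theorem~\ref{thm:main} cannot be extended to $j\leq(1+\epsilon)g$ for $G$, since $G_j$ is dual to $G_{2g-2-j}$.
Part (2) shows that the bound $2g-2$ in Theorem~\ref{thm:exact} is asymptotically sharp for $Y$.
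Spanning sets defined by a bound on the number of factors were found earlier for $\CM_g$ by Pandharipande, Pixton and Zvonkine \cite{PPZ}, and for a fixed Jacobian modulo algebraic equivalence by Polishchuk \cite{Po} and Moonen \cite{Mo}.
\end{rem}

Section~\ref{sec:few} proves the first part of Theorem~\ref{thm:exact}, by attaching a test cycle to each monomial.
Section~\ref{sec:sl2} proves the second part and deduces Theorem~\ref{thm:main}.
Section~\ref{sec:powers} treats the powers of $\J_g$.
The count of monomials used in the last two sections is deferred to Appendix~\ref{app:count}.

\section{Detecting monomials with few factors}\label{sec:few}

We first change generators.
Put $\omega=K+\sigma$ and
\[
k_{m,d}=\big\langle x^m\omega^{d+1-m}\big\rangle,\qquad m\geq0,\quad d\geq\max(1,m-1).
\]
This class has codimension $d$, weight $m$ and level $2d-m$.
The classes $k_{0,d}$ are the kappa classes of Arbarello and Cornalba, and we put $k_{0,0}=\langle\omega\rangle=2g-1$.

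We have $2\eta=\omega+\sigma+\psi$, together with $\sigma x=\sigma\omega=0$, $\sigma^2=-\psi\sigma$ and $\langle x\rangle=0$.
Hence $p_{m,2d-m}$ is a nonzero multiple of $k_{m,d}$, plus a combination of classes $\psi^{d-e}k_{m,e}$ with $e<d$.
This substitution defines an automorphism of $\Lambda$ which preserves the bigrading and the filtration by length.
It is therefore enough to prove Theorem~\ref{thm:exact}(1) for monomials in $\psi$ and the $k_{m,d}$.

\subsection{A generating series for intersection numbers}
On the fiber power $\CC^n$ over $S$ define
\[
E_n=\prod_{\nu=1}^n\Big(\omega_\nu+\sum_{\rho<\nu}\Delta_{\rho\nu}\Big),
\qquad \Phi_n(\alpha)=\Phi(E_n\alpha).
\]

\begin{lem}\label{lem:E}
The class $E_n$ is annihilated by all $\sigma_\nu$ and all $\Delta_{\rho\nu}$.
If $a_0+\dots+a_n=g-2$, then
\[
\Phi_n\Big(\psi^{a_0+1}\prod_{\nu=1}^n\omega_\nu^{a_\nu}\Big)=C_g\,(2g-2+n)!\prod_{\nu=0}^n\mu(a_\nu).
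\]
\end{lem}

\begin{proof}
The last factor of $E_n$ restricts to $\sum_{\rho<n}\sigma_\rho$ on the divisor $\sigma_n$.
On $\Delta_{\nu n}$ it restricts to $\sigma_\nu+\sum_{\rho\neq\nu,\,\rho<n}\Delta_{\rho\nu}$.
The first statement follows by induction on $n$.

Forgetting the last point sends $E_{n+1}\omega_{n+1}^d$ to
\begin{equation}\label{eq:forget}
E_n\Big(k_{0,d}+\sum_{\nu=1}^n\omega_\nu^d\Big).
\end{equation}
So the push-forward of $E_n\prod\omega_\nu^{a_\nu}$ to $S$ is a sum over the permutations of $\{1,\dots,n\}$, in which a cycle contributes $k_{0,d}$ with $d$ the sum of its $a_\nu$.
By \cite[Section 1]{AC}, the same sum multiplied by $\psi^{a_0+1}$ is the push-forward of $\prod_{\nu=0}^n\psi_\nu^{a_\nu+1}$ from $\M_{g,n+1}$ to $\M_{g,1}$.
Now apply Theorem~\ref{thm:faber}.
\end{proof}

Introduce variables $t_{m,d}$ dual to the generators $k_{m,d}$, and put
\[
T=\exp\Big(\sum t_{m,d}k_{m,d}\Big),\qquad
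Z(b,z)=\exp\Big(-\sum t_{m,d}(-b)^mz^d\Big).
\]
Let $B$ be the linear map $z^a\mapsto\mu(a)y^a$.
Define the series
\[
w=B\big(Z(0,z)\big),\qquad \beta_a(b)=\frac{B\big(z^aZ(b,z)\big)}{\mu(a)\,w}.
\]

\begin{lem}\label{lem:series}
Let $b_1,\dots,b_n$ be integers with sum zero, and let $u\colon\CC^n\to\J_g$ be the map $\sum b_\nu\iota$.
Then
\[
\Phi_n\Big(u^*T\cdot\psi^{a_0+1}\prod_{\nu=1}^n\frac{\omega_\nu^{a_\nu}}{\mu(a_\nu)}\Big)
=C_g\,(2g-2+n)!\;[y^{g-2}]\,\mu(a_0)y^{a_0}w^{1-2g}\prod_{\nu=1}^n\beta_{a_\nu}(b_\nu).
\]
\end{lem}

\begin{proof}
By \eqref{eq:pullbacks}, the pullback of $x$ to $\CC\times_S\CC^n$ is $\sum b_\nu(\Delta_\nu-\sigma_\nu)$, where $\Delta_\nu$ is the $\nu$-th section.
Lemma~\ref{lem:E} and the identity $\Delta_\nu^2=-K_\nu\Delta_\nu$ give
\begin{equation}\label{eq:open}
E_n\cdot u^*k_{m,d}=-E_n\sum_\nu(-b_\nu)^m\omega_\nu^d\qquad(m\geq1).
\end{equation}

For $m=0$ we use the usual passage from kappa classes to extra points, as in \cite{KMZ}.
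Let $\alpha$ be a polynomial in $\psi$, $\omega_1,\dots,\omega_n$ and the $k_{0,d}$, and put
\[
\Psi(\alpha)=\sum_{n'\geq0}\frac1{n'!}\,\Phi_{n+n'}\Big(\alpha\prod_{\nu\leq n}Z(0,\omega_\nu)\prod_{\nu>n}\big(1-Z(0,\omega_\nu)\big)\Big).
\]
Differentiation in $t_{0,d}$ sends $Z$ to $-z^dZ$ and $1-Z$ to $z^d-z^d(1-Z)$.
The derivative of $\Psi(\alpha)$ is thus a sum of two terms.
One inserts $-\sum\omega_\nu^d$ over all the points, and the other adds a point carrying $\omega^d$.
The formula by permutations shows that the order of the points is irrelevant, so \eqref{eq:forget} gives $\partial_{t_{0,d}}\Psi(\alpha)=\Psi(k_{0,d}\alpha)$.
Hence $\Psi(\alpha)=\Phi_n\big(\alpha\exp\sum t_{0,d}k_{0,d}\big)$.

Together with \eqref{eq:open}, this shows that inserting $u^*T$ amounts to inserting $Z(b_\nu,\omega_\nu)$ at each given point and $1-Z(0,\omega)$ at each extra point.
The result follows from Lemma~\ref{lem:E} and
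\[
\sum_{n'\geq0}\frac{(2g-2+n+n')!}{n'!}(1-w)^{n'}=(2g-2+n)!\,w^{1-2g-n}.\qedhere
\]
\end{proof}

\subsection{Test series}
Let $\Sigma$ be a set of $A$ integers, each at least $-1$.
For $0\leq a\leq A$ the ratio $\mu(a+e)/\mu(A+e)$ is a polynomial in $e$ of degree exactly $A-a$.
Hence there are rational numbers $q_0,\dots,q_A$ with
\begin{equation}\label{eq:interp}
\gamma(e):=\sum_{a=0}^Aq_a\frac{\mu(a+e)}{\mu(a)}=\mu(A+e)\prod_{e'\in\Sigma}(e-e')
\qquad(e\geq-1).
\end{equation}
The function $\gamma$ vanishes exactly on $\Sigma$.
Note that $\gamma(0)=\sum q_a$ and $\gamma(-1)=\sum(2a+1)q_a$.

Given a generator $k_{m,d}$, take
\[
\Sigma=\begin{cases}\{-1,0,\dots,d-1\}&\text{if }m=0,\\
\{0\}\cup\{e:\max(1,m-1)\leq e<d\}&\text{if }m\geq1,\end{cases}
\]
and define
\[
\phi_{m,d}=[b^m]\sum_{a=0}^Aq_a\,\beta_a(b)\,\beta_0(-b)\,\beta_1(0)^{A-a}.
\]

\begin{lem}\label{lem:test}
Modulo terms of degree at least two in the variables $t$,
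\[
\phi_{m,d}=(-1)^{m+1}\sum_{e\geq d}\gamma(e)\,t_{m,e}\,y^{A+e},\qquad\gamma(d)\neq0 .
\]
Moreover $A+d$ is at most the level of $k_{m,d}$ plus two.
\end{lem}

\begin{proof}
To first order,
\[
\beta_a(b)=y^a\Big(1-\sum_{m,e}t_{m,e}(-b)^my^e\frac{\mu(a+e)}{\mu(a)}+\sum_et_{0,e}\,y^e\mu(e)\Big).
\]
Since $\sum q_a=0$, the constant term of $\phi_{m,d}$ vanishes, and so do the contributions of $\beta_0(-b)$ and of the last sum in $\beta_a(b)$.
The factor $\beta_1(0)^{A-a}$ contributes only when $m=0$.
Its contribution is then a multiple of $\sum(A-a)q_a$, which is zero because $\gamma(0)=\gamma(-1)=0$.
What remains is the stated formula, by \eqref{eq:interp}.
Finally, $A\leq d-m+2$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1)]
Let $P=\sum_c\psi^cP_c(k)$ be a nonzero polynomial of level $j$ and of degree $\ell$ in the $k_{m,d}$, with $j+2\ell\leq g-2$.
Suppose that $P$ vanishes in $G$.

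The push-forward by $u$ of a monomial in $\omega_\nu$ and $\Delta_{\rho\nu}$ is a $\QQ[\psi]$-linear combination of Pontryagin products of classes $[b]_*\iota_*\eta^a$ and the zero section.
It is tautological by Theorem~\ref{thm:yin}, since $\CF(\iota_*\eta^a)=\langle e^x\eta^a\rangle$.
So Lemma~\ref{lem:series} and the projection formula give
\begin{equation}\label{eq:vanish}
\sum_cP_c(\partial_t)\Big([y^{g-2}]\,\mu(a_0+c)\,y^{a_0+c}\,w^{1-2g}\,\Pi\Big)\Big|_{t=0}=0
\end{equation}
for every $a_0\geq0$ and every product $\Pi=\prod\beta_{a_\nu}(b_\nu)$ with $\sum b_\nu=0$.
This identity is linear in $\Pi$ and polynomial in the $b_\nu$.
It therefore also holds when $\Pi$ is a product of series $\phi_{m,d}$ and $\beta_1(0)$.

Choose a monomial $\psi^{c_0}k_{m_1,d_1}\cdots k_{m_\ell,d_\ell}$ occurring in $P$, and let $A_1,\dots,A_\ell$ be the corresponding values of $A$.
By Lemma~\ref{lem:test},
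\[
v:=g-2-2c_0-\sum_s(A_s+d_s)\ \geq\ g-2-j-2\ell\ \geq\ 0 .
\]
Let $q_a$ and $\gamma_0$ be given by \eqref{eq:interp} for $\Sigma=\{0,\dots,c_0-1\}$.
Apply \eqref{eq:vanish} to
\[
\Pi=\beta_1(0)^{v+c_0-a_0}\,\phi_{m_1,d_1}\cdots\phi_{m_\ell,d_\ell},
\]
multiply by $q_{a_0}/\mu(a_0)$, and sum over $0\leq a_0\leq c_0$.

The series $\Pi$ has order $\ell$ in $t$.
So only the terms of $P$ of degree $\ell$ contribute, and we may replace each $\phi$ by its linear part, $w$ by $1$, and $\beta_1(0)$ by $y$.
The sum over $a_0$ produces the factor $\gamma_0(c)$, which vanishes exactly for $c<c_0$.
A monomial of $P$ can therefore contribute only if it has the form $\psi^ck_{m_1,e_1}\cdots k_{m_\ell,e_\ell}$ with $c\geq c_0$ and all $e_s\geq d_s$.
As its level is $j$, it is the chosen monomial.
For this monomial the power of $y$ is $g-2$ by the definition of $v$, and the contribution is nonzero by Lemma~\ref{lem:test}.
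This contradicts \eqref{eq:vanish}.
\end{proof}

\section{The finite-dimensional quotients of $\Lambda$}\label{sec:sl2}

The goal of this section is to bound $Y$ from above and from below, and then to prove Theorem~\ref{thm:main}.
The first statement of the next lemma goes back to Polishchuk \cite{Po} in the case of a fixed Jacobian.

\begin{lem}\label{lem:sl2}
Let $M=\bigoplus_{i\geq0}M_i$ be an $\fsl_2$-module with $\slh=i-g$ on $M_i$, and suppose that $M$ is free of finite rank over $\QQ[\sle]$.
Put $I_M=\sum_n\slf^nM_{>2g}$.
\begin{enumerate}
\item $I_M$ is the smallest submodule of finite codimension, and it equals $\bigcap_n\slf^nM$.
\item For $0\leq m\leq g$, the image of $I_M$ in $(M/\sle M)_m$ has dimension at most $\dim(M/\sle M)_{2g+2-m}$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $M_{>2g}$ is stable under $\sle$ and $\slh$, so $I_M$ is a submodule of finite codimension.
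In a finite-dimensional quotient the eigenvalues of $\slh$ are symmetric about zero, hence at most $g$.
This proves minimality.
Since $\slf$ is nilpotent on $M/I_M$, we have $\bigcap\slf^nM\subset I_M$.
Conversely, $\bigcap\slf^nM$ is a submodule.
The Casimir operator has finitely many eigenvalues on $M$, so $\slf\sle$ is invertible on $M_i$ for large $i$.
Thus $\bigcap\slf^nM$ has finite codimension and contains $I_M$.

The Casimir operator acts on $(M/\sle M)_i$ by a scalar which determines $i$ up to $i\mapsto2g+2-i$.
For (2) we may replace $M$ by a generalized eigenspace, and so assume that $M$ is generated over $\QQ[\sle]$ in degrees $m$ and $m'=2g+2-m$.
The degree $m$ part of $I_M$ lies in $\slf^{g+1-m}M_{m'}$.
Now $\slf$ kills $M_m$, and hence it kills $\sle^{g+1-m}M_m$.
This last space has codimension $\dim(M/\sle M)_{m'}$ in $M_{m'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
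The operator $\DD$ is linear over $\QQ[\psi]$.
By induction on the level it suffices to prove the statement for $Y/\psi Y$.
Let $F_\ell\subset\Lambda/\psi\Lambda$ be the $\QQ[\theta]$-span of the products of at most $\ell$ generators of positive level.
Modulo $\psi$, the second order part of $\DD$ merges two such generators into one.
So $F_\ell$ is a submodule, and only the first order part of $\DD$ acts on these products in $F_\ell/F_{\ell-1}$.

Let $V_j$ be the span of $p_{j+2,j},p_{j,j},p_{j-2,j},\dots$.
The first order part of $\DD$ is a single Jordan block on $V_j$, and the weights of $V_j$ are symmetric about $\lceil j/2\rceil+1$.
After recentering the weights, this action extends to an irreducible representation of $\fsl_2$.
Hence each product $W=V_{j_1}\cdots V_{j_\ell}$ is a finite-dimensional representation, centered at
\[
i_0=\sum_t\big(\lceil j_t/2\rceil+1\big).
\]
The module $F_\ell/F_{\ell-1}$ is the direct sum of the induced modules $\QQ[\sle]\otimes W$.
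By the tensor identity, such a module is isomorphic to $W\otimes U$, where $U$ is the Verma module whose lowest $\slh$-eigenvalue is $i_0-g$.

A nonzero map from $W\otimes U$ to a finite-dimensional module $Q$ gives a nonzero map $U\to W^\vee\otimes Q$, and this forces $i_0\leq g$.
Each level of $Y/\psi Y$ is finite-dimensional.
Thus the summands with $i_0>g$ map to zero in the associated graded module of $Y/\psi Y$, as required.
The remaining products have level at most $2g-2$.
\end{proof}

\subsection{Proof of the main theorem}
Let $N(m,j)$ be the number of monomials of weight $m$ and level $j$ without a factor $\theta$.
For $X\in\{Y,R,G\}$ put $a_m(X)=\dim(X/\theta X)_{(m,j)}$.
Then $a_m(X)\leq N(m,j)$, and the representation theory of $\fsl_2$ gives
\begin{equation}\label{eq:prim}
\dim X_j=\sum_{m\leq g}(g+1-m)\,a_m(X),\qquad
\dim X_{(i,j)}=\sum_{m\leq i}a_m(X)
\end{equation}
for $i\leq g$ with $i\equiv j \bmod 2$.

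We may assume $\epsilon<1$.
Fix $0<\delta<\epsilon/5$.
Call a monomial without $\theta$ \emph{ordinary} if its length is at most $\delta g$ and its weight differs from half its level by at most $\delta g$.
If $j\leq\delta g/3$, every such monomial of level $j$ is ordinary.
By Lemma~\ref{lem:count}, the number of ordinary monomials is therefore $(1-o(1))N(j)$, uniformly for $j\leq2g$.
Since $\delta$ is arbitrary, \eqref{eq:prim} shows that $\dim X_j\sim(g-j/2)N(j)$ for $j\leq(2-\epsilon)g$ as soon as
\begin{equation}\label{eq:enough}
\sum_{m\leq g}a_m(X)\geq(1-o(1))\,N(j).
\end{equation}

Let $j\leq(2-\epsilon)g$.
Lemma~\ref{lem:sl2}(2), applied to $\Lambda_j$, gives
\[
\sum_{m\leq g}a_m(Y)\geq\sum_{m\leq g}N(m,j)-\sum_{m>g}N(m,j).
\]
Ordinary monomials have weight at most $g$, so \eqref{eq:enough} holds for $Y$.
This proves (2).

Let $j\leq(1-\epsilon)g$, and let $i$ be the least integer with $i\geq j/2+\delta g$ and $i\equiv j\bmod2$.
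Multiply each ordinary monomial by the power of $\theta$ which brings its weight to $i$.
The products have length at most $2\delta g+1$.
For large $g$ they are independent in $G_{(i,j)}$ by Theorem~\ref{thm:exact}(1).
By \eqref{eq:prim}, the inequality \eqref{eq:enough} holds for $G$, and hence for $R$.
This proves (1).

The lower bounds in (3) follow from (1), (2) and Lemma~\ref{lem:count}(1).
Since $G_j$ is dual to $G_{2g-2-j}$, we have $\dim G\leq2g(g+1)N(g-1)$.
Theorem~\ref{thm:exact}(2) gives $\dim Y_j\leq2g(g+1)N(2g-2)$ for every $j$.
Finally, $R$ has only $O(g)$ nonzero levels, because $\dim\J_g=4g-2$.
\qed

\section{Powers of the universal Jacobian}\label{sec:powers}

Let $\J_g^r$ be the $r$-th fiber power over $S$.
On $\CC\times_S\J_g^r$ there are classes $x_1,\dots,x_r$, and a weight is now a vector $m=(m_1,\dots,m_r)$.
Let $\Lambda^{(r)}$ be the polynomial ring on $\psi$ and the symbols $\langle x^m\eta^a\rangle$ of level $|m|+2a-2\geq0$.
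We set $\langle\eta\rangle=g$ and $\langle1\rangle=\langle x_\alpha\rangle=0$, and we extend the bracket linearly.
Let $R^{(r)}$ be the image of $\Lambda^{(r)}$ in $\CH^*(\J_g^r)$.

The proof of Theorem~\ref{thm:exact}(1) applies to $R^{(r)}$ without change, with $b_\nu\in\mathbb Z^r$, with $b^m$ a multi-index power, and with $|m|$ in place of $m$ elsewhere.
In particular, a fixed bidegree of $\Lambda^{(r)}$ injects into $R^{(r)}$ for large $g$.

For $1\leq\alpha\leq r$ write $f'=\partial f/\partial x_\alpha$.
Let $\DD_\alpha$ be the $\QQ[\psi]$-linear second order operator with $\DD_\alpha(1)=0$ given on generators by
\[
\DD_\alpha\langle f\rangle=\langle\eta f''\rangle,\qquad
\big[[\DD_\alpha,\langle f\rangle],\langle h\rangle\big]=\psi\langle f'\rangle\langle h'\rangle-\langle f'h'\rangle .
\]
Together with $\sle_\alpha=\frac12\langle x_\alpha^2\rangle$ it generates an action of $\fsl_2$, and it commutes with $\sle_\beta$ for $\beta\neq\alpha$.
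For $r=1$ it is $\DD$.

\begin{lem}\label{lem:formula}
The operator $\DD_\alpha$ induces on $R^{(r)}$ the operator $\slf$ of the $\alpha$-th factor.
\end{lem}

\begin{proof}
Take the product of the other factors as the base.
For classes $f_1,\dots,f_n$ on the curve and $u=\sum b_\nu\iota$ we have
\[
\prod_\nu\langle e^{b_\nu x_\alpha}f_\nu\rangle=\CF\big(u_*(f_1\times\dots\times f_n)\big).
\]
The Fourier transform turns multiplication by $\theta$ into $\slf$, and \eqref{eq:pullbacks} gives
\[
u^*\theta=\sum_\nu b_\nu^2\eta_\nu-\sum_{\rho<\nu}b_\rho b_\nu(\Delta_{\rho\nu}-\sigma_\rho-\sigma_\nu-\psi).
\]
Comparing coefficients in the $b_\nu$ gives the formula for $\DD_\alpha$, up to terms in which some $f'$ is restricted to the section.
These vanish for our generators, because $\eta$ and all $x_\beta$ restrict to zero there.
\end{proof}

Let $I_\alpha$ be the span of all $\DD_\alpha^nP$, where $P$ has $\alpha$-th weight greater than $2g$.
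Put $I^{(r)}=\sum_\alpha I_\alpha$.
These are the relations obtained by Yin's method from the $r$ factors.
The next lemma shows that the natural operations produce no further relations from them.

\begin{lem}\label{lem:ideal}
The space $I^{(r)}$ is an ideal.
It is stable under all $\DD_\beta$ and under linear changes of the variables $x_1,\dots,x_r$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sl2}(1), applied with the level and the other weights fixed, $I_\alpha=\bigcap_n\DD_\alpha^n\Lambda^{(r)}$.
This space is preserved by every operator $L$ killed by a power of $\ad\DD_\alpha$.

Let $L$ be multiplication by a generator, an operator $\DD_\beta$ with $\beta\neq\alpha$, or the derivation induced by an elementary matrix.
Then $(\ad\sle_\alpha)^2L=0$, and $L$ changes the $\alpha$-th weight by some integer $v$.
Also $L$ descends to $R^{(r)}$; in the last case this is because integer matrices act on $\J_g^r$.
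Each level of $R^{(r)}$ is finite-dimensional, so $L'=(\ad\DD_\alpha)^{|v|+3}L$ vanishes on $R^{(r)}$ for every $g$.
For a fixed monomial $P$, the polynomial $L'P$ has coefficients polynomial in $g$.
It is zero for large $g$ by the injectivity noted above.
Hence $L'=0$.
\end{proof}

\begin{thm}\label{thm:powers}
Let $r\geq4$.
For all sufficiently large $g$, the kernel of $\Lambda^{(r)}\to H^*(\J_g^r)$ is strictly larger than $I^{(r)}$.
\end{thm}

\begin{proof}
The cohomology of weight $m$ and level $j$ is $H^j\big(S,\bigotimes_\alpha\bigwedge^{m_\alpha}R^1\pi_*\QQ\big)$; see \cite{DM}.
It vanishes for $j>4g-3$, the virtual cohomological dimension of $\CM_{g,1}$ \cite{H}.
So it suffices to show that $\Lambda^{(r)}/I^{(r)}$ is nonzero in level $j=\lfloor9g/2\rfloor$.

Put $\delta=1/(20r)$.
Call a weight \emph{ordinary} if each coordinate is within $\delta g$ of $j/(r+1)$, and note that $j/(r+1)\leq9g/10$.
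Let $N_r(j)$ be the number of monomials of level $j$ in the generators of positive level.
By Lemma~\ref{lem:count}, at least $g^{-O(1)}N_r(j)$ of them share an ordinary weight $m$.
All coordinates of $m$ are at most $g$.

Let $\overline\Lambda$ be the level $j$ part of $\Lambda^{(r)}/(\sle_1,\dots,\sle_r)$.
Apply Lemma~\ref{lem:sl2}(2) to the quotient by the $\sle_\beta$ with $\beta\neq\alpha$, keeping the level and the weights $m_\beta$ fixed.
It shows that the image of $I_\alpha$ in $\overline\Lambda_m$ has dimension at most $\dim\overline\Lambda_{m'}$, where $m'$ is obtained by replacing $m_\alpha$ with $2g+2-m_\alpha$.

A monomial in $\overline\Lambda_{m'}$ consists of a monomial in generators of positive level, say of weight $n$, and a monomial in the $\langle x_\beta x_{\beta'}\rangle$ with $\beta\neq\beta'$.
The shape of the second factor forces
\[
m'_\alpha-n_\alpha\leq\sum_{\beta\neq\alpha}(m_\beta-n_\beta).
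\]
If $n$ were ordinary, this would give $g/5-2\delta g\leq2(r-1)\delta g$, which is false.
So $n$ is not ordinary, and Lemma~\ref{lem:count}(2) shows that $\dim\overline\Lambda_{m'}/N_r(j)$ decreases faster than any power of $g$.
Hence the images of $I_1,\dots,I_r$ do not span $\overline\Lambda_m$.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:main} locates the main content of Yin's conjecture in the levels between $g$ and $2g$.
If the conjecture holds, then $\log\dim R\sim c_1(2g)^{2/3}$, and almost all of $R$ lies in the kernel of the Gorenstein pairing.
Such classes cannot be detected by tautological multiples of $\lambda_g\lambda_{g-1}$.
The multiples of $\lambda_g\lambda_{g-2}$ used in \cite{Pi} are a first step beyond these.

Theorem~\ref{thm:powers} is a statement in cohomology.
In the Chow ring it implies that, for $r\geq4$ and large $g$, either $I^{(r)}$ is not the full ideal of relations or $R^{(r)}$ does not inject into cohomology.
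We do not know which of these occurs, and the argument gives no conclusion for $r\leq3$.

\appendix

\section{Counting monomials}\label{app:count}

Fix $r\geq1$ and put $\tau=(r+1)/(r+2)$.
In this appendix we consider only monomials in the generators of $\Lambda^{(r)}$ of positive level, including $\psi$.
There are $N_r(j)$ of them in level $j$, and $N_1=N$.

\begin{lem}\label{lem:count}
The following statements hold as $j\to\infty$.
\begin{enumerate}
\item We have $\log N_r(j)\sim c_rj^\tau$, where $c_r>0$ and $c_1=\frac32\zeta(3)^{1/3}$.
\item For every $\delta>0$ there is a $c>0$ such that all but $N_r(j)e^{-cj^\tau}$ monomials of level $j$ have length at most $\delta j$, and have each coordinate of their weight within $\delta j$ of $j/(r+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\alpha$ and a real number $s$ with $|s|\leq1/8$.
To a generator of weight $m$ and level $k$ assign the number
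\[
k_s=k-s\Big(m_\alpha-\frac k{r+1}\Big).
\]
Since $m_\alpha\leq3k$, we have $k_s\geq k/2$.
Up to a constant, $k_s$ is a linear form in the exponents $(m,a)$.
Counting lattice points in a simplex, the number of generators with $k_s\leq v$ is asymptotic to $V(s)v^{r+1}/(r+1)!$, where
\[
V(s)^{-1}=2\Big(1+\frac s{r+1}\Big)^r\Big(1-\frac{rs}{r+1}\Big)=2+O(s^2).
\]
It follows that the product $F_s(t)=\prod(1-e^{-tk_s})^{-1}$ over all generators satisfies
\[
\log F_s(t)\sim\zeta(r+2)\,V(s)\,t^{-r-1}\qquad(t\to0^+).
\]

We have $F_0(t)=\sum N_r(j)e^{-tj}$, and $N_r$ is nondecreasing because there is a generator of level one.
The Tauberian theorem of Hardy and Ramanujan \cite{HR} therefore gives
\[
\log N_r(j)\sim\min_{t>0}\Big(jt+\tfrac12\zeta(r+2)\,t^{-r-1}\Big).
\]
This proves (1).
At the minimum both terms have order $j^\tau$.

Take this value of $t$.
For $s>0$, the number of monomials of level $j$ with $\pm(m_\alpha-j/(r+1))>\delta j$ is at most $F_{\pm s}(t)e^{tj(1-s\delta)}$.
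The logarithm of this bound is
\[
\log N_r(j)-s\delta\,tj+\big(O(s^2)+o(1)\big)j^\tau .
\]
Choosing $s$ small proves the statement about weights.

If a monomial has length greater than $\delta j$, then more than $\delta j/2$ of its factors have level at most $2/\delta$.
There are finitely many such generators.
So the number of these monomials is at most $j^{O(1)}N_r(\lfloor(1-\delta/2)j\rfloor)$, and (1) completes the proof.
\end{proof}

\end{document}
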